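\documentclass{amsart}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\newenvironment{pf}{\noindent{\it Proof. }}{$\blacksquare$\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\g}{{\mathfrak g}}
\renewcommand{\k}{{\mathfrak k}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\p}{{\mathfrak p}}
\renewcommand{\t}{{\mathfrak t}}
\newcommand{\ch}[1]{{#1}^{\vee}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\CP}{{\C\!\operatorname{P}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}

\title[Volume forms on homogeneous toric bundles]
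{Volume forms and the Fano condition\\ for homogeneous toric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the criterion of Podest\`a and Spiro for a
homogeneous toric bundle over a flag manifold to be Fano. It uses
volume forms in place of K\"ahler metrics, obtains both implications
from one identity, and does not require the fiber to be toric.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the fiber bundles
$M = G^\C\times_{P,\tau}F$ over a generalized flag manifold
$V = G^\C/P = G/K$. Here $G$ is a compact connected semisimple Lie
group, $P\subset G^\C$ is parabolic and $K = G\cap P$. The fiber $F$
is a compact connected complex manifold on which a compact torus $T$,
and hence $T^\C$, acts holomorphically, and $\tau:P\to T^\C$ is a
holomorphic homomorphism. When $(F,T)$ is a toric K\"ahler manifold
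and $\tau$ is onto, $M$ is a {\it homogeneous toric bundle\/} in the
sense of Podest\`a and Spiro.
\par\smallskip
These authors determined which homogeneous toric bundles are Fano
(\cite[Theorem 1.1]{PS}; see also \cite{PS1}). They construct a family
of K\"ahler metrics on $M$, compute its Ricci forms on the set of
principal orbits and remove an exact term. For the converse they use
in addition the convexity theorem for moment maps. The criterion has
since become part of wider theories. Homogeneous toric bundles are
horospherical, so they fall under Pasquier's classification
(\cite{Pa}), which rests on Luna--Vust theory and on Brion's work on
divisors of spherical varieties (\cite{Br}). Delcroix computed the
curvature of invariant Hermitian line bundles on horospherical
homogeneous spaces (\cite[\S 2]{De}). Yao characterized the ample
line bundles on $M$ among those induced by an equivariant line bundle
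on the toric fiber and a character of $P$ (\cite[Theorem 2]{Y}).
Fano bundles with general Fano fiber over products of
K\"ahler--Einstein manifolds are constructed in \cite[\S 5]{AJL}.
\par\medskip
Our purpose is to prove the criterion from first principles, with no
auxiliary K\"ahler metric on $M$ and no theory of toric or spherical
varieties.
\par\medskip
The statement involves the following data. Let $\mu:V\to\g^*$ be the
equivariant moment map of the invariant K\"ahler--Einstein form
$\omega_V$ with Einstein constant $1$. Its value at $o = eP$ lies in
$\z(\k)^*$, the dual of the center of $\k$, and
$\ch\CC\subset\z(\k)^*$ denotes the open chamber determined by the
complex structure of $V$ (see \S 2).
\par
If $F$ is Fano, a $T$-invariant K\"ahler form $\rho\in c_1(F)$ is the
Ricci form of a volume form $\nu$, unique up to a constant factor
(see \S 3). Let $\mu_\rho:F\to\t^*$ be the moment map of $\rho$ with
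$\int_F\mu_\rho\,\nu = 0$. This is the {\it metrically normalized\/}
moment map of \cite{PS}, where $\nu$ is obtained as the volume form of
a K\"ahler metric with Ricci form $\rho$. The image
$\Delta_F = \mu_\rho(F)$ does not depend on $\rho$ (see \S 4), and we
put $\Delta_{\tau,F} = (\tau|_{\z(\k)})^*(\Delta_F)$.

\begin{theo}\label{main}
Let $F$ and $\tau$ be as above, with $F$ not necessarily toric and
$\tau$ not necessarily onto. Then $c_1(M)>0$ if and only if $F$ is
Fano and
\begin{equation}\label{cond}
\mu(o) + \Delta_{\tau,F}\subset\ch\CC\ .
\end{equation}
\end{theo}

For toric $F$ this is the theorem of \cite{PS}. The idea of the proof
is that a representative of $c_1(M)$ requires only a volume form, and
that an invariant volume form on $M$ is the product of one on $V$ and
one on $F$. The moment map of its Ricci form is a divergence. By the
Leibniz rule it is a sum of two terms, which are the two terms of
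\eqref{cond}. The Ricci form is then read off from its moment map at
every point of $M$, so no orbit needs separate treatment. Apart from
the root decomposition of $\p$, the only results used without proof
are Stokes' theorem, the maximum principle and the
$\partial\bar\partial$-lemma.
\par\medskip
The ingredients are known. Lemma \ref{moment} goes back to Koszul
(\cite{Ko}) and Futaki (\cite{Fu}), and Lemma \ref{polytope} uses
Moser's method (\cite{Mo}). The description of $\mu_\rho$ as a
divergence is in \cite[\S 4]{PS}. For toric $F$, a form with the
properties in Proposition \ref{split} is the outcome of the
computations in \cite[\S\S 3, 5]{PS}, and the final test of positivity
is taken from there. What we contribute is the direct derivation of
that proposition. Since it applies to all invariant volume forms at
once, it also gives the converse.

\subsection{Notations}
Lie algebras are written in gothic letters, and $\tau$ also stands for
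its own differential. We write $\B$ for the Killing form of $\g$ and
$\ch Z = -\B(Z,\cdot)$. For an action of a group $H$ and
$X\in\operatorname{Lie}(H)$, we put
$\hat X_p = \frac{d}{dt}\big|_{t=0}\exp(tX)p$. If $\delta$ is a map
with values in $\operatorname{Lie}(H)^*$, we put
$\delta^X = \langle\delta,X\rangle$, and we call $\delta$ a moment map
for a closed, possibly degenerate, 2-form $\rho$ if
$d\delta^X = \rho(\cdot,\hat X)$ for all $X$. A real $(1,1)$-form
$\rho$ is positive if $\rho(v,Jv)>0$ for $v\neq0$. As in \cite{PS}, we
scale $c_1$ so that it contains the Ricci forms. Restoring the factor
$2\pi$ rescales both terms of \eqref{cond} equally and does not change
the condition.

\section{Preliminaries}

Let $\g = \k\oplus\m$ be the $\B$-orthogonal decomposition and $J_V$
the complex structure of $\m\cong T_oV$. Fix a Cartan subalgebra
$\h\subset\k^\C$ of $\g^\C$, coming from a maximal torus of $K$. There
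is a set of roots $R^+_\m$ such that the $\pm i$-eigenspaces of $J_V$
are
$$\m^{(1,0)} = \sum_{\alpha\in R^+_\m}\C E_\alpha\ ,\qquad
\m^{(0,1)} = \sum_{\alpha\in R^+_\m}\C E_{-\alpha}\ ,$$
and $\p = \k^\C+\m^{(0,1)}$. The root vectors are normalized so that
$\B(E_\alpha,E_{-\alpha}) = 1$ and $\m$ consists of the sums
$X = \sum_{\alpha\in R^+_\m}(x_\alpha E_\alpha-\bar x_\alpha E_{-\alpha})$,
$x_\alpha\in\C$.
\par
We identify $\z(\k)^*$ with $\{\ch Z: Z\in\z(\k)\}$, the space of
linear forms on $\g$ that vanish on $[\k,\k]+\m$. These are the
$\Ad(K)$-invariant forms, so $\mu(o)$ is one of them. For
$\eta\in\t^*$, the element $(\tau|_{\z(\k)})^*\eta$ becomes the form
$\tau^*\eta: X\mapsto\eta(\tau(X_\k))$, where subscripts denote
components in $\k\oplus\m$. By definition,
$$\ch\CC = \{\ \ch Z\ :\ Z\in\z(\k),\ \ i\alpha(Z)>0\ \text{ for all }
\alpha\in R^+_\m\ \}\ .$$
For $Z\in\z(\k)$ and $X\in\m$ we have
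$\ch Z([J_VX,X]) = \B([Z,X],J_VX) = 2\sum i\alpha(Z)|x_\alpha|^2$.
Hence, for $\xi\in\z(\k)^*$,
\begin{equation}\label{chamber}
\xi\in\ch\CC\quad\Longleftrightarrow\quad
\xi([J_VX,X])>0\ \text{ for all }\ 0\neq X\in\m\ .
\end{equation}
\par\smallskip
Since $K$ is compact, $\tau(K)\subset T$, and $M = G\times_{K,\tau}F$.
The group $G\times T$ acts holomorphically on $M$ by
$(g,t)[g',p] = [gg',tp]$. We identify $F$ with the fiber over $o$, on
which $a\in P$ acts as $\tau(a)$. For $X\in\g$, set
\begin{equation}\label{prime}
X' = iX-J_VX_\m\ .\qquad\text{Then}\quad X'\in\p
\quad\text{and}\quad\tau(X') = i\tau(X_\k)\ .
\end{equation}
Indeed, $iX_\m-J_VX_\m$ lies in $\m^{(0,1)} = [\h,\m^{(0,1)}]$, on
which $\tau$ vanishes because $T^\C$ is abelian. In particular, if
$X\in\m$ then $\widehat{X'}$ vanishes along $F$. Since $\m\cong T_oV$,
we obtain for every $p\in F$
\begin{equation}\label{tangent}
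T_pM = T_pF\oplus\hat\m_p\ ,\qquad \hat\m_p\cong\m\ ,\qquad
J\hat X_p = \widehat{J_VX}_p\quad\text{for } X\in\m\ .
\end{equation}

\section{The divergence map}

Let $N$ be a compact connected complex manifold, on which a compact
Lie group $H$ acts holomorphically. Volume forms are always taken
positive. In holomorphic coordinates a volume form is
$\Omega = e^u\lambda$, with $\lambda$ the Euclidean one, and its
{\it Ricci form\/} $\Ric(\Omega) = -i\partial\bar\partial u$ is a
globally defined representative of $c_1(N)$.
\par
Every K\"ahler form $\rho\in c_1(N)$ arises in this way. In fact, for
any volume form $\Omega_0$, the $\partial\bar\partial$-lemma gives a
real function $\phi$ with
$\rho = \Ric(\Omega_0)-i\partial\bar\partial\phi = \Ric(e^\phi\Omega_0)$.
Pluriharmonic functions on $N$ are constant, so the solution of
$\Ric(\Omega) = \rho$ with a given total mass is unique. It is
therefore $H$-invariant if $\rho$ is. As $\rho$ can be averaged over
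$H$, we see that
\begin{equation}\label{fano}
c_1(N)>0\ \Longleftrightarrow\
\Ric(\Omega)>0\ \text{ for some $H$-invariant volume form }\Omega\ .
\end{equation}
\par
The {\it divergence map\/} $\delta_\Omega:N\to\operatorname{Lie}(H)^*$
of an $H$-invariant volume form $\Omega$ is defined by
$$\delta_\Omega^X = \tfrac12\div_\Omega(J\hat X)\ ,\qquad
\text{where}\quad{\mathcal L}_v\Omega = \div_\Omega(v)\,\Omega\ .$$

\begin{lem}\label{moment}
The map $\delta = \delta_\Omega$ is an equivariant moment map for
$\rho = \Ric(\Omega)$. For all $X,Y\in\operatorname{Lie}(H)$,
\begin{equation}\label{koszul}
d\delta^X = \rho(\cdot,\hat X)\ ,\qquad
\rho(\hat X,\hat Y) = \delta^{[Y,X]}\ .
\end{equation}
\end{lem}

\begin{pf}
Locally $\hat X = \zeta+\bar\zeta$ and $J\hat X = i\zeta-i\bar\zeta$,
with $\zeta = \sum\zeta^j\partial_j$ holomorphic. Put
$\theta = \sum_j(\partial_j\zeta^j+\zeta^j\partial_ju)$. By invariance
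$2\Re\theta = \div_\Omega\hat X = 0$, so that
$\delta^X = \Re(i\theta) = i\theta$. Hence
$$\bar\partial\delta^X = i\sum_{j,k}\zeta^j\,u_{j\bar k}\,d\bar z^k
= \rho(\cdot,\zeta)\ ,$$
and adding the conjugate equation gives the first identity. Since $H$
preserves $J$ and $\Omega$, we have
$\delta^Y(hp) = \delta^{\Ad_{h^{-1}}Y}(p)$ for $h\in H$, which is
equivariance. Differentiating along $h = \exp(tX)$ gives
$d\delta^Y(\hat X) = \delta^{[Y,X]}$, which is the second identity.
\end{pf}

For example, the volume form $\Omega_V$ of $\omega_V$ satisfies
$\Ric(\Omega_V) = \omega_V$. Equivariant moment maps of a semisimple
group are unique, and so
\begin{equation}\label{base}
\delta_{\Omega_V} = \mu\ .
\end{equation}

\section{Canonical polytope of the fiber}

We now take $N = F$ and $H = T$.

\begin{lem}\label{polytope}
Let $\nu$ be a $T$-invariant volume form on $F$ with
$\rho = \Ric(\nu)>0$. Then $\delta_\nu = \mu_\rho$, and the image
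$\Delta_F = \delta_\nu(F)$ is the same for all such $\nu$.
\end{lem}

\begin{pf}
By Lemma \ref{moment}, $\delta_\nu$ is a moment map for $\rho$. It is
normalized, because
$2\int_F\delta_\nu^W\nu = \int_F{\mathcal L}_{J\hat W}\nu = 0$ for
$W\in\t$ by Stokes' theorem.
\par
Let $e^\phi\nu$ be another such volume form. For $0\leq s\leq1$ the
Ricci form $\rho_s$ of $e^{s\phi}\nu$ is affine in $s$, hence
positive, and the divergence map is
$\delta_s^W = \delta_\nu^W+\frac s2d\phi(J\hat W)$. Define vector
fields $v_s$ by $\rho_s(v_s,\cdot) = -\frac12d\phi\circ J$. By
\eqref{koszul},
$$\partial_s\delta^W_s+d\delta^W_s(v_s)
= \tfrac12d\phi(J\hat W)+\rho_s(v_s,\hat W) = 0\ .$$
The flow $\Phi_s$ of $v_s$ thus satisfies
$\delta_1\circ\Phi_1 = \delta_0$, and $\delta_1(F) = \delta_0(F)$.
\end{pf}

\begin{rem}\label{weights}{\rm
The following description, given in \cite[\S 4]{PS} for toric $F$, is
needed only for the examples. The moment image of a Hamiltonian torus
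action on a compact connected symplectic manifold is the convex hull
of the images of the fixed points (\cite{At,GS}). At a fixed point
$p$, an element $W\in\t$ acts on $T_pF$ with eigenvalues $ia_j(W)$,
and $\delta_\nu^W(p) = -\sum_ja_j(W)$. So $\Delta_F$ is the convex
hull of the finitely many points $-\sum_ja_j\in\t^*$ obtained in this
way.}
\end{rem}

\section{Proof of the main theorem}

For $p\in F$, the exact sequence $0\to T_pF\to T_pM\to T_oV\to0$
identifies $\Lambda^{\rm top}T_p^*M$ with
$\Lambda^{\rm top}T_o^*V\otimes\Lambda^{\rm top}T_p^*F$, compatibly
with the actions of $P$ and $T$. If $\nu$ is a $T$-invariant volume
form on $F$, then $\Omega_V|_o\otimes\nu$ is invariant under $K$ and
$T$, so it has a unique $G$-invariant extension to
$M = G\times_{K,\tau}F$. Therefore the formula
\begin{equation}\label{product}
\Omega|_p = \Omega_V|_o\otimes\nu|_p\ ,\qquad p\in F\ ,
\end{equation}
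is a bijection between the $G\times T$-invariant volume forms $\Omega$
on $M$ and the $T$-invariant volume forms $\nu$ on $F$. We write
$\delta_\Omega:M\to\g^*$ for the divergence map of the action of $G$.

\begin{prop}\label{split}
Let $\Omega$ and $\nu$ be related by \eqref{product} and let $p\in F$.
Then
\begin{equation}\label{sum}
\delta_\Omega(p) = \mu(o)+\tau^*\delta_\nu(p)\ \in\ \z(\k)^*\ .
\end{equation}
Moreover, for $w = v+\hat X_p$ with $v\in T_pF$ and $X\in\m$,
\begin{equation}\label{blocks}
\Ric(\Omega)(w,Jw) = \Ric(\nu)(v,Jv)+\delta_\Omega(p)([J_VX,X])\ .
\end{equation}
\end{prop}

\begin{pf}
For $a\in P$, \eqref{product} gives
$(a^*\Omega)|_p = (a^*\Omega_V)|_o\otimes(\tau(a)^*\nu)|_p$. Given
$X\in\g$, take $a = \exp(tX')$ with $X'$ as in \eqref{prime}, and
differentiate at $t = 0$:
$$\div_\Omega(\widehat{X'})(p) = \div_{\Omega_V}(\widehat{X'})(o)
+\div_\nu\big(J\widehat{\tau(X_\k)}\big)(p)\ .$$
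On both $M$ and $V$ we have $\widehat{X'} = J\hat X-\widehat{J_VX_\m}$.
The last field has zero divergence, because $G$ preserves $\Omega$ and
$\Omega_V$. So $\widehat{X'}$ may be replaced by $J\hat X$, and
\eqref{sum} follows from \eqref{base}.
\par
We now evaluate $\Ric(\Omega)$ on the splitting \eqref{tangent}. In
the coordinates of a local holomorphic trivialization of $M$, the
density of $\Omega$ along $F$ is a constant multiple of the density of
$\nu$. Hence $\Ric(\Omega)$ restricts to $\Ric(\nu)$ on $TF$. For
$X\in\m$, the function $\delta_\Omega^X$ vanishes on $F$ by
\eqref{sum}. The two identities \eqref{koszul} then give
$$\Ric(\Omega)(v,\hat X_p) = d\delta_\Omega^X(v) = 0\ ,\qquad
\Ric(\Omega)(\hat X_p,\widehat{J_VX}_p) = \delta_\Omega(p)([J_VX,X])$$
for all $v\in T_pF$ and $X\in\m$. As
$Jw = Jv+\widehat{J_VX}_p$, this proves \eqref{blocks}.
\end{pf}

We can now prove Theorem \ref{main}. The form $\Ric(\Omega)$ is
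$G$-invariant and every $G$-orbit meets $F$, so its positivity can be
tested at the points of $F$. By Proposition \ref{split} and
\eqref{chamber},
$$\Ric(\Omega)>0\quad\Longleftrightarrow\quad
\Ric(\nu)>0\ \ \text{and}\ \ \mu(o)+\tau^*\delta_\nu(F)\subset\ch\CC\ .$$
When $\Ric(\nu)>0$, Lemma \ref{polytope} gives
$\tau^*\delta_\nu(F) = \Delta_{\tau,F}$, so the last inclusion is
\eqref{cond}. Now let $(\Omega,\nu)$ range over all the pairs
\eqref{product} and apply \eqref{fano} to $M$ and to $F$. The left
side holds for some pair exactly when $c_1(M)>0$. The right side holds
for some pair exactly when $F$ is Fano and \eqref{cond} holds.
$\blacksquare$

\section{Examples}

Let $G = \SU(k+1)$ and $V = \CP^k$, with $P$ the stabilizer of the
first coordinate line. Take $T = S^1$ and $\tau(a) = a_{11}^n$,
$n\in\mathbb Z$. The center $\z(\k)$ is spanned by
$Z = \operatorname{diag}(i,-i/k,\dots,-i/k)$, which acts on $T_oV$ as
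multiplication by $-i(k+1)/k$. By \eqref{base}, $\mu(o)(Z) = k+1$, and
$\ch\CC$ is the half-line $\{\xi(Z)>0\}$ containing $\mu(o)$. Let
$\sigma(p)$ be the sum of the weights of $S^1$ at a fixed point
$p\in F$. By Theorem \ref{main} and Remark \ref{weights}, $M$ is Fano
if and only if $F$ is Fano and
$$n\,\sigma(p)<k+1\qquad\text{for every fixed point } p\ .$$
\par\medskip
\noindent 1.\ For $F = \CP^1$ with the standard action,
$\sigma = \pm1$. We recover the fact that the bundle
$\operatorname{P}(\mathcal O\oplus\mathcal O(n))$ over $\CP^k$ is Fano
exactly when $|n|\leq k$. The case $k = 1$ is that of the Hirzebruch
surfaces.
\par\medskip
\noindent 2.\ Let $F$ be the quadric $z_0z_1 = z_2^2+\dots+z_{d+1}^2$
in $\CP^{d+1}$, $d\geq3$, which is not toric. Let $t\in S^1$ act by
$[t^{-1}z_0:tz_1:z_2:\dots:z_{d+1}]$. There are two isolated fixed
points, with $\sigma = \pm d$, and $\sigma = 0$ on the remaining fixed
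component $\{z_0 = z_1 = 0\}$. Hence $M$ is Fano exactly when
$|n|\,d\leq k$.

\begin{thebibliography}{AJL}

\bibitem[AJL]{AJL} V. Apostolov, S. Jubert and A. Lahdili,
{\it Weighted K-stability and coercivity with applications to extremal
K\"ahler and Sasaki metrics}, arXiv:2104.09709.

\bibitem[At]{At} M. F. Atiyah, {\it Convexity and commuting
Hamiltonians}, Bull. London Math. Soc. {\bf 14} (1982), 1--15.

\bibitem[Br]{Br} M. Brion, {\it Groupe de Picard et nombres
caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J.
{\bf 58} (1989), 397--424.

\bibitem[De]{De} T. Delcroix, {\it K-stability of Fano spherical
varieties}, arXiv:1608.01852.

\bibitem[Fu]{Fu} A. Futaki, {\it K\"ahler--Einstein metrics and
integral invariants}, Lecture Notes in Math. {\bf 1314}, Springer,
1988.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, {\it Convexity
properties of the moment mapping}, Invent. Math. {\bf 67} (1982),
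491--513.

\bibitem[Ko]{Ko} J.-L. Koszul, {\it Sur la forme hermitienne canonique
des espaces homog\`enes complexes}, Canad. J. Math. {\bf 7} (1955),
562--576.

\bibitem[Mo]{Mo} J. Moser, {\it On the volume elements on a manifold},
Trans. Amer. Math. Soc. {\bf 120} (1965), 286--294.

\bibitem[Pa]{Pa} B. Pasquier, {\it Vari\'et\'es horosph\'eriques de
Fano}, Bull. Soc. Math. France {\bf 136} (2008), 195--225.

\bibitem[PS]{PS} F. Podest\`a and A. Spiro, {\it Homogeneous toric
bundles with positive first Chern class}, arXiv:math/0412281.

\bibitem[PS1]{PS1} F. Podest\`a and A. Spiro, {\it K\"ahler--Ricci
solitons on homogeneous toric bundles}, J. Reine Angew. Math.
{\bf 642} (2010), 109--127; see also arXiv:math/0604070 and
arXiv:math/0604071.

\bibitem[Y]{Y} Y. Yao, {\it Greatest lower bounds on Ricci curvature
of homogeneous toric bundles}, arXiv:1608.02181.

\end{thebibliography}

\end{document}
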